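\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcounter{claim}
\newcommand{\claim}[2]{\par\medskip\refstepcounter{claim}\label{#1}%
  \noindent\hangindent=30pt\makebox[30pt][l]{(\theclaim)}{\sl #2}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Gr\"otzsch's theorem and Tutte's $3$-flow conjecture\\ in finite covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph drawn in a closed surface with no contractible closed walk of
length one or three. We prove that $G$ lifts to a $3$-colorable graph in some finite
unbranched cover of the surface. Consequently, every periodic triangle-free graph in
the hyperbolic plane has a periodic $3$-coloring. For such graphs this answers
questions of Lyons and Schramm and of Waite with the optimal number of colors.
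We deduce these results from the theorem that Tutte's $3$-flow conjecture holds for
every graph drawn in a surface after passing to a finite cover of that surface.
\end{abstract}

\section{Introduction}

This paper is about colorings of infinite planar graphs that retain most of the
symmetry of the graph. Graphs may have loops and parallel edges, and colorings are
proper. Surfaces are compact, connected and without boundary, and graphs drawn in
them are finite. A {\em cover} of a surface $\Sigma$ is a connected unbranched
covering $p:\Sigma'\to\Sigma$; it is {\em finite} if it has finitely many sheets.
The {\em lift} of a graph $G$ drawn in $\Sigma$ is the graph $p^{-1}(G)$.

The following theorem was proved by Gr\"otzsch~\cite{Gro} in 1959.

\begin{theorem}\label{thm:grotzsch}
A planar graph with no loops and no triangles has a $3$-coloring.
\end{theorem}

By compactness the theorem holds for infinite graphs, but the coloring obtained in
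this way need not have any symmetry. A graph is {\em quasi-transitive} if its
automorphism group has finitely many orbits on vertices, and a coloring is
{\em periodic} if the same is true of the group of color-preserving automorphisms.
In 1997 Lyons and Schramm asked how many colors are needed for a random coloring of a
quasi-transitive graph whose law is invariant under automorphisms;
see~\cite[Section~10]{AldLyo}. For amenable graphs the chromatic number suffices, by
averaging, but that argument is not available in the hyperbolic plane.
Periodic colorings were studied by Abrishami, Esperet, Giocanti, Hamann, Knappe and
M\"oller~\cite{AEGHKM}. Waite~\cite{Wai} proved that they exist in all locally finite
quasi-transitive planar graphs with one end, and asked~\cite[Problem~6.2]{Wai} whether
a fixed number of colors suffices in the hyperbolic case.

We answer these questions for periodic triangle-free plane graphs. Dividing by a
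group of symmetries turns them into questions about finite covers of surfaces, and in
that language our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $G$ be a graph drawn in a surface $\Sigma$ in such a way that no closed walk of
length one or three is contractible. Then the lift of $G$ to some finite cover of
$\Sigma$ is $3$-colorable.
\end{theorem}

\begin{theorem}\label{thm:periodic}
Let $G$ be a loopless triangle-free graph drawn in the Euclidean or hyperbolic plane.
Let $\Gamma$ be a discrete cocompact group of isometries that preserves the drawing
and has finitely many orbits on vertices and edges. Then $G$ has a $3$-coloring that
is invariant under a subgroup of finite index in $\Gamma$.
\end{theorem}

By a theorem of Babai~\cite{Bab}, every $3$-connected locally finite quasi-transitive
planar graph with one end has such a drawing, with $\Gamma$ its full automorphism
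group. If the graph is triangle-free, then it therefore has a periodic $3$-coloring,
and a uniformly chosen translate of that coloring has an invariant law. The symmetry
can also be weakened to unimodularity; we refer to~\cite{AldLyo,AHNR} for the
terminology.

\begin{theorem}\label{thm:unimodular}
Let $(M,\rho)$ be a simply connected unimodular random rooted map with no loops and no
triangles. Then $M$ has a random $3$-coloring $c$ such that $(M,\rho,c)$ is unimodular.
\end{theorem}

It is natural to try to derive Theorem~\ref{thm:main} from results on locally planar
graphs. A graph in a fixed surface with no short non-contractible cycles is
$3$-colorable if it has girth at least five, as shown by Thomassen~\cite{Tho}, or if
the surface is orientable and all faces are even, as shown by Hutchinson~\cite{Hut}.
Passing to a cover does make non-contractible cycles long. However, the required
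length grows with the genus, and the genus of a cover of a hyperbolic surface grows
with the number of sheets. This is the difficulty pointed out in~\cite{Wai}.

We use flows instead. By a {\em $3$-flow} we mean a nowhere-zero flow with values in
$\Z_3$. Tutte conjectured that every graph with no edge-cut of size one or three has a
$3$-flow. For planar graphs this is the dual of Theorem~\ref{thm:grotzsch}. It was
proved for the projective plane by Steinberg and Younger~\cite{SteYou}, and for the
torus by Li, Ma, Miao, Shi, Wang and Zhang~\cite{LiEtAl}. We prove that on every
surface it is true up to a finite cover.

\begin{theorem}\label{thm:flow}
Let $H$ be a graph with no edge-cut of size one or three, drawn in a surface $\Sigma$.
Then the lift of $H$ to some finite cover of $\Sigma$ has a $3$-flow.
\end{theorem}

It matters here that we cover the surface, so that every contractible cycle lifts to
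cycles of the same length. If arbitrary covering graphs were allowed, then for a
$5$-regular graph one could simply take the bipartite double cover.

The strongest earlier results toward Theorem~\ref{thm:main} that we know of come from
general flow theorems, through the duality argument of Section~\ref{sec:proofs}.
Jaeger's $4$-flow theorem~\cite{Jae} gives four colors in place of three, and the
theorem of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} gives three colors if
contractible closed walks of length five are excluded as well.

To prove Theorem~\ref{thm:flow} we construct, on an infinite cyclic cover, a height
function of least total variation whose level sets have finite planar components.
The flow is then built from the bottom up. By minimality, at most half of the edges
leaving any subset of a level go down, and a density theorem of Dvo\v{r}\'ak and
Mohar~\cite{DvoMoh} then shows that arbitrary values on those edges can be extended
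through the level. The values eventually repeat, and that gives a finite cover.

Our argument does not prove Tutte's conjecture itself, because we have no way of
making the period equal to one. Nor does it apply to the corresponding question about
four-coloring graphs with triangles, or to planar graphs with infinitely many ends.

\section{Auxiliary results}

Every edge of a graph gives rise to two opposite {\em darts}, each with a tail and a
head. Functions on darts are always assumed to take opposite values on opposite darts.
The {\em boundary} of a $\Z_3$-valued function $\phi$ on darts assigns to each vertex
$v$ the sum of $\phi$ over the darts with tail $v$. Thus a $3$-flow is a nowhere-zero
function with boundary zero. For a set $A$ of vertices, $\delta(A)$ denotes the set of
edges with exactly one end in $A$, and $d(A)=|\delta(A)|$.

We need two results about planar graphs. A well-known strengthening of
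Theorem~\ref{thm:grotzsch} says that in a loopless triangle-free plane graph every
$3$-coloring of a cycle of length at most five extends to the whole graph;
see~\cite[Theorem~9]{DKT}. We use the following dual form.

\begin{theorem}\label{thm:extend}
Let $K$ be a connected planar graph with no edge-cut of size one or three. Let $z$ be
a vertex of degree two or four, incident with no loop, such that $K-z$ is connected.
Then every assignment of non-zero elements of $\Z_3$ with sum zero to the darts with
tail $z$ extends to a $3$-flow in $K$.
\end{theorem}

\noindent{\bf Proof.}
The dual of $K$ has no loops and no triangles. Since $\delta(\{z\})$ is a minimal
edge-cut, it corresponds to a cycle of length two or four in the dual, and the given
values are the differences along the edges of a $3$-coloring of that cycle.
Extend this coloring to the dual and take differences again.~\qed
\bigskip

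The second result is due to Dvo\v{r}\'ak and Mohar, whose proof adapts the potential
method of Kostochka and Yancey~\cite{KosYan}.

\begin{theorem}\label{thm:dm}
Let $K$ be a connected planar graph, and let $\beta:V(K)\to\Z_3$ have sum zero. If no
nowhere-zero function on the darts of $K$ has boundary $\beta$, then for some $t\ge2$
there is a partition of $V(K)$ into $t$ non-empty sets such that at most $(5t-8)/2$
edges have their ends in different sets.
\end{theorem}

\noindent
Indeed, discard loops, and contract edges, adding the values of $\beta$ at their ends,
for as long as no such function exists. The result is a planar flow-critical
$\Z_3$-bordered graph, and by~\cite[Theorem~1.7]{DvoMoh} such a graph on $t$ vertices
has at most $(5t-8)/2$ edges.

Next comes a special case of Zhang's splitting lemma~\cite{Zha}. We include the short
proof.

\begin{theorem}\label{thm:split}
Let $H$ be a loopless graph with no edge-cut of size one or three, and let $v$ be a
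vertex of degree four with incident edges $vu_1,vu_2,vu_3,vu_4$. Then one of the graphs
$H-v+u_1u_2+u_3u_4$ and $H-v+u_2u_3+u_4u_1$ has no edge-cut of size one or three.
\end{theorem}

\noindent{\bf Proof.}
Write $d'$ for the sizes of edge-cuts in $H-v$. Suppose that a set $X$ defines an
edge-cut of size one or three in the first graph. Unless $X$ separates $u_1,u_2$ from
$u_3,u_4$, one of $X$ and $X\cup\{v\}$ defines an edge-cut of the same size in $H$.
So we may assume that $u_1,u_2\in X$, $u_3,u_4\notin X$ and $d'(X)\in\{1,3\}$. If the
second graph fails too, then there is a set $Y$ with $u_2,u_3\in Y$,
$u_1,u_4\notin Y$ and $d'(Y)\in\{1,3\}$. Let
\[
Z_1=X-Y,\quad Z_2=X\cap Y,\quad Z_3=Y-X,\quad Z_4=V(H-v)-(X\cup Y),
\]
so that $u_i\in Z_i$. Since $d'(X)$ and $d'(Y)$ are odd, the parities of
$d'(Z_1),\ldots,d'(Z_4)$ alternate. Choose $i\in\{1,2\}$ such that $d'(Z_i)$ and
$d'(Z_{i+2})$ are even. Their sum is at most $d'(X)+d'(Y)\le6$, and so one of them is
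zero or two. The corresponding set defines an edge-cut of size one or three in $H$,
a contradiction.~\qed
\bigskip

Now let $\Sigma$ be an orientable surface of genus $g\ge1$, and write $H_1(\Sigma)$ for
its first homology group with integer coefficients, which is isomorphic to $\Z^{2g}$.
A simple closed curve is null-homologous if and only if it separates $\Sigma$.
The universal cover of $\Sigma$ is the plane, and its deck group is torsion-free and
acts freely. We denote the lift of a graph $H$ to the universal cover by
$\widetilde H$. Every bounded subset of the plane contains only finitely many vertices
of $\widetilde H$. Finally, the {\em mod~$2$ cover} of $\Sigma$ is the finite cover
determined by the kernel of $\pi_1(\Sigma)\to H_1(\Sigma)/2H_1(\Sigma)$. The following
fact is standard.

\begin{theorem}\label{thm:mod2}
Let $C$ be a separating non-contractible simple closed curve in $\Sigma$. Then no lift
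of $C$ to the mod~$2$ cover is null-homologous.
\end{theorem}

\noindent{\bf Proof.}
The two sides of $C$ have positive genus, and so there is a homomorphism
$H_1(\Sigma)\to\Z_2$ that is non-zero on the homology of each side. In the
corresponding double cover each side has connected preimage. Hence each of the two
lifts of $C$ to this double cover is non-separating, and so is not null-homologous.
The mod~$2$ cover factors through the double cover, and every lift of $C$ to the
former is mapped homeomorphically onto one of these two curves.~\qed

\section{Graphs with no small cuts}

The main step in the proof of Theorem~\ref{thm:flow} is the following result, in which
the boundary may be prescribed arbitrarily.

\begin{theorem}\label{thm:five}
Let $H$ be a graph drawn in an orientable surface $\Sigma$ of positive genus, and
suppose that
\begin{itemize}
\item[$(*)$] $d(A)\ge5$ for every finite non-empty set $A\subseteq V(\widetilde H)$.
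\end{itemize}
Let $\beta:V(H)\to\Z_3$. Then there are a finite cover $p$ of $\Sigma$ and a
nowhere-zero $\Z_3$-valued function on the darts of $p^{-1}(H)$ with boundary
$\beta\circ p$.
\end{theorem}

\noindent{\bf Proof.}
A real function $\omega$ on the darts of $H$ {\em represents} a homomorphism
$\alpha:H_1(\Sigma)\to\R$ if the sum of $\omega$ along every closed walk $W$ equals
$\alpha([W])$. We then call $\omega$ a {\em voltage}. Every $\alpha$ is represented by
some voltage: take it to be zero on a maximal forest and define the other values from
the fundamental cycles. For a real function $f$ on the vertices and a dart $e$ from
$u$ to $v$, put $\nabla f(e)=f(v)-f(u)$. Adding $\nabla f$ to a voltage does not change
the homomorphism that it represents.

A dart $e$ is {\em ascending}, {\em flat} or {\em descending} if $\omega(e)$ is
positive, zero or negative, respectively. An edge, cycle or walk is {\em flat} if all
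its darts are. For a real function $\eta$ on darts let
\[
\Phi_\omega(\eta)=\sum_{\omega(e)=0}|\eta(e)|+\sum_{\omega(e)\ne0}\sgn(\omega(e))\,\eta(e),
\]
where each edge contributes one of its two darts; it does not matter which. We say that
$\omega$ is {\em balanced} if $\Phi_\omega(\nabla f)\ge0$ for every $f$. This property
depends only on the signs of $\omega$, and the zero voltage has it. Since $\Phi_\omega$
is the directional derivative of the $\ell^1$-norm at $\omega$, balanced voltages are
a discrete form of the mass-minimizing representatives of real homology classes
studied by Federer~\cite{Fed}.

\claim{cl:lift}{Let $\omega$ be balanced, and let $\omega'$ be its lift to a finite or
infinite cover. Then $\Phi_{\omega'}(\nabla f)\ge0$ for every finitely supported
function $f$ on the vertices of the lift of $H$.}

To see this, let $F(v)$ be the sum of $f$ over the lifts of the vertex $v$. For every
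dart $e$ of $H$, the number $\nabla F(e)$ is the sum of $\nabla f$ over the lifts of
$e$. The triangle inequality gives
$\Phi_{\omega'}(\nabla f)\ge\Phi_\omega(\nabla F)\ge0$, and (\ref{cl:lift}) holds.

The next claim is valid for any graph in an orientable surface, and we shall apply it
twice.

\claim{cl:refine}{For every balanced voltage $\omega$ there is a balanced voltage
$\omega'$ such that every edge flat for $\omega'$ is flat for $\omega$, and every
closed walk flat for $\omega'$ is null-homologous.}

Choose an injective homomorphism $\alpha:H_1(\Sigma)\to\R$, by sending a basis to
rationally independent numbers, and let $\eta_0$ represent $\alpha$. The function
$f\mapsto\Phi_\omega(\eta_0+\nabla f)$ is convex and piecewise linear with finitely
many pieces. It is bounded below by $-\sum_e|\eta_0(e)|$, because $\omega$ is balanced.
It therefore attains its minimum, say at $f_0$. Let $\eta=\eta_0+\nabla f_0$ and
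$\omega'=\omega+\varepsilon\eta$, where $\varepsilon>0$ is so small that $\omega'$ and
$\omega$ have the same sign wherever $\omega$ is non-zero. Then $\omega'$ is a voltage,
and it vanishes exactly where both $\omega$ and $\eta$ do. In particular, a closed walk
$W$ that is flat for $\omega'$ satisfies $\alpha([W])=0$, and hence $[W]=0$.
For every $f$ and all sufficiently small $s>0$, comparing the sums term by term gives
\[
s\,\Phi_{\omega'}(\nabla f)=\Phi_\omega(\eta+s\nabla f)-\Phi_\omega(\eta)\ge0 .
\]
Thus $\omega'$ is balanced, which establishes (\ref{cl:refine}).

\claim{cl:contractible}{The lift of $H$ to the mod~$2$ cover has a balanced voltage for
which every flat closed walk is contractible.}

Apply (\ref{cl:refine}) to the zero voltage of $H$, and call the result $\omega_1$.
Its lift to the mod~$2$ cover is a voltage, and is balanced by (\ref{cl:lift}). Apply
(\ref{cl:refine}) to this lift, in the mod~$2$ cover, and call the result $\omega_2$.
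It is enough to show that every cycle $C'$ that is flat for $\omega_2$ is contractible.
The cycle $C'$ lies in the preimage of a component $Q$ of the subgraph of $H$ formed by
the edges flat for $\omega_1$. Every closed walk in $Q$ is null-homologous, and so
lifts to closed walks. Hence every component of the preimage of $Q$ is mapped
isomorphically onto $Q$, and the image $C$ of $C'$ is a null-homologous cycle. Thus $C$
separates $\Sigma$. As $C'$ is null-homologous too, Theorem~\ref{thm:mod2} shows that
$C$ is contractible. So is its lift $C'$, and (\ref{cl:contractible}) follows.
\medskip

We replace $\Sigma$ by its mod~$2$ cover, and $H$ and $\beta$ by their lifts. This does
not change $\widetilde H$. From now on $\omega$ is a voltage as in
(\ref{cl:contractible}), and $\alpha$ is a homomorphism that it represents. The
conditions that $\omega$ represent $\alpha$ and have prescribed signs form a system of
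homogeneous linear equations and strict inequalities with integer coefficients in the
pair $(\omega,\alpha)$. We may therefore assume that $\omega$ and $\alpha$ take integer
values.

We also write $\omega$ for the lift of $\omega$ to $\widetilde H$. Its sum along every
closed walk of $\widetilde H$ is zero, and so $\omega=\nabla h$ for some
$h:V(\widetilde H)\to\Z$. For a finite set $A\subseteq V(\widetilde H)$, let $d^+(A)$,
$d^0(A)$ and $d^-(A)$ be the numbers of ascending, flat and descending darts with tail
in $A$ and head outside $A$. Applying (\ref{cl:lift}) to the indicator function of $A$
and to its negative, we find that

\claim{cl:half}{$|d^+(A)-d^-(A)|\le d^0(A)$ for every finite set
$A\subseteq V(\widetilde H)$.}

A {\em plateau} of $H$ or of $\widetilde H$ is a component of the spanning subgraph
formed by the flat edges. By (\ref{cl:contractible}), every plateau of $\widetilde H$
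is mapped isomorphically onto a plateau of $H$, and in particular is finite.

\claim{cl:outer}{If $P$ is a plateau of $\widetilde H$, then every non-flat edge with an
end in $P$ is drawn in the unbounded face of $P$.}

The function $h$ takes a constant value $h_0$ on $P$. Let $U^+$ be the set of vertices
$v$ that lie in bounded faces of $P$ and satisfy $h(v)>h_0$, and define $U^-$ in the
same way with $h(v)<h_0$. Both sets are finite. The head of a dart leaving $U^+$ lies
in $P$ or in a bounded face of $P$, and so has height at most $h_0$. Thus all darts
leaving $U^+$ are descending, and (\ref{cl:half}) implies that there are none.
Similarly, $\delta(U^-)=\emptyset$. But a non-flat edge with an end in $P$ that is
drawn in a bounded face of $P$ would belong to $\delta(U^+)\cup\delta(U^-)$. Hence
(\ref{cl:outer}) holds.

\claim{cl:plateau}{Let $P$ be a plateau of $H$. Every assignment of non-zero elements
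of $\Z_3$ to the descending darts with tail in $P$ can be extended, by non-zero values,
to the flat and ascending darts with tail in $P$, so that opposite flat darts receive
opposite values and the values of the darts with tail $v$ have sum $\beta(v)$ for every
$v\in V(P)$.}

Here the two darts of a non-flat edge are treated as unrelated, even if both have their
tails in $P$. We may therefore identify $P$ with one of its lifts in $\widetilde H$,
where every non-flat edge has at most one end in $P$. Let $K$ be obtained from $P$ by
adding a vertex $z$ and, for every ascending dart with tail $v\in V(P)$, an edge $vz$.
The graph $K$ is planar by (\ref{cl:outer}). Since $d^0(V(P))=0$, it follows from $(*)$
and (\ref{cl:half}) that $d^+(V(P))>0$, and so $K$ is connected. For $v\in V(P)$, let
$\beta'(v)$ be $\beta(v)$ minus the sum of the prescribed values of the descending
darts with tail $v$, and choose $\beta'(z)$ so that $\beta'$ has sum zero. We need a
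nowhere-zero function on the darts of $K$ with boundary $\beta'$.

Consider a partition of $V(K)$ into non-empty sets $A_0,A_1,\ldots,A_{t-1}$, where
$t\ge2$ and $z\in A_0$. Let $m$ be the number of edges of $K$ with ends in different
sets, and let $A=A_1\cup\cdots\cup A_{t-1}$. For $i\ge1$, the number of edges of $K$
leaving $A_i$ is $d(A_i)-d^-(A_i)$, where both terms are computed in $\widetilde H$.
The number of edges of $K$ leaving $A_0$ is $d^0(A)+d^+(A)$. Every descending dart with
tail in $P$ leaves $P$, and so $\sum_{i\ge1}d^-(A_i)=d^-(A)$. By $(*)$ and
(\ref{cl:half}),
\[
2m=\sum_{i=1}^{t-1}d(A_i)+\bigl(d^0(A)+d^+(A)-d^-(A)\bigr)\ge5(t-1)>5t-8 .
\]
The required function exists by Theorem~\ref{thm:dm}, and (\ref{cl:plateau}) is
established.
\medskip

It remains to assemble the extensions given by (\ref{cl:plateau}). Let $H_\infty$ be
the graph with vertex set $V(H)\times\Z$ that has, for every dart $e$ of $H$ from $u$
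to $v$ and every $i\in\Z$, a dart from $(u,i)$ to $(v,i+\omega(e))$. The {\em level}
of $(v,i)$ is $i$, and the level of an edge is the minimum of the levels of its ends.
For $N\ge1$, let $H_N$ be the quotient of $H_\infty$ by the shift through $N$ levels.
By the usual correspondence between voltages and coverings~\cite{GroTuc}, $H_N$ is the
lift of $H$ to the $N$-sheeted cyclic covering of $\Sigma$ with monodromy $\alpha$
modulo $N$. That covering may be disconnected, but each of its components is a finite
cover. So it suffices to find the desired function on $H_N$ for some $N$.

We define a nowhere-zero function $\phi$ on the darts of $H_\infty$. On edges of
negative level we choose it arbitrarily. For $i=0,1,2,\ldots$ in turn, we apply
(\ref{cl:plateau}) to the copy at level $i$ of every plateau of $H$. The descending
darts with tail in such a copy belong to edges of level less than $i$, and so already
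have values. Every edge of level $i$ receives its value from exactly one copy. The
resulting function has boundary $\beta(v)$ at $(v,i)$ for all $i\ge0$.

Let $L\ge1$ be an integer upper bound on $|\omega|$. Up to a shift there are finitely
many possibilities for the restriction of $\phi$ to the edges of $L$ consecutive
levels. Hence there are $i\ge0$ and $N\ge L$ such that the shift through $N$ levels
carries the restriction of $\phi$ to levels $i-L,\ldots,i-1$ onto its restriction to
levels $i+N-L,\ldots,i+N-1$. Let $\phi'$ be the function that is invariant under this
shift and agrees with $\phi$ on the edges of levels $i,\ldots,i+N-1$. Then $\phi'$ also
agrees with $\phi$ on levels $i-L,\ldots,i-1$, and hence on every edge incident with a
vertex of level $i,\ldots,i+N-1$. Thus $\phi'$ has the correct boundary at these
vertices, and by periodicity at all vertices. It descends to the required function on
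$H_N$.~\qed

\section{Proofs of the main results}\label{sec:proofs}

\noindent{\bf Proof of Theorem~\ref{thm:flow}.}
We first reduce to orientable surfaces. Let $X$ be a set of vertices of the lift of $H$
to a double cover, and for $j=1,2$ let $X_j$ be the set of vertices of $H$ with at
least $j$ lifts in $X$. Considering the two lifts of each edge shows that
$d(X)-d(X_1)-d(X_2)$ is non-negative and even. Hence the lift has no edge-cut of size
one or three, and we may assume that $\Sigma$ is orientable. By the dual of
Theorem~\ref{thm:grotzsch} we may also assume that $\Sigma$ has positive genus.

Suppose that the theorem fails for $\Sigma$, and take a counterexample $H$ with
$|V(H)|+|E(H)|$ minimum.

\claim{cl:degree}{The graph $H$ is loopless and has minimum degree at least five.}

Deleting a loop changes no edge-cut, and the lift of a loop to a finite cover is a
union of disjoint cycles, which has a $3$-flow. Hence $H$ is loopless. It follows that
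no vertex has degree one or three. Suppose that $v$ has degree zero, two or four. In
the first case we delete $v$, and in the second we suppress it. In the third we apply
Theorem~\ref{thm:split}, numbering the edges in their cyclic order around $v$. In each
case we obtain a smaller graph $H'$ with no edge-cut of size one or three, drawn in
$\Sigma$ with every new edge following the two edges that it replaces. The lift of $H'$
to some finite cover has a $3$-flow. Sending the flow on each new edge along the
corresponding two edges gives a $3$-flow in the lift of $H$. This contradiction
yields (\ref{cl:degree}).

\claim{cl:star}{The graph $H$ satisfies $(*)$.}

Suppose not. We use the method of atoms, which goes back to Mader~\cite{Mad}. Choose a
finite non-empty set $A\subseteq V(\widetilde H)$ with $k=d(A)$ minimum, and subject to
that with $|A|$ minimum. Then $k\le4$, the subgraph $B$ induced by $A$ is connected, and
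$|A|\ge2$ by (\ref{cl:degree}). Every edge of $\delta(A)$ is drawn in the unbounded
face of $B$, as otherwise adding to $A$ all vertices in the bounded faces of $B$ would
decrease $d(A)$.

Let $\gamma$ be a non-trivial deck transformation. Its orbits are infinite, and so
$\gamma A\ne A$. We have
\[
d(A\cap\gamma A)\le d(A)+d(\gamma A)-d(A\cup\gamma A)\le k,
\]
and the choice of $A$ forces $A\cap\gamma A=\emptyset$. Thus $B$ is mapped
isomorphically onto a subgraph $B_0$ of $H$ in which every closed walk is contractible.

Let $K$ be obtained from $B$ by adding a vertex $z$ and attaching to $z$ the outer end
of every edge of $\delta(A)$. Then $K$ is planar. If $X\subseteq A$ has image $X_0$ in
$H$, then $d(X)-d(X_0)$ is twice the number of edges of $E(H)-E(B_0)$ with both ends in
$X_0$. Therefore $K$ has no edge-cut of size one or three. In particular,
$k\in\{0,2,4\}$.

Let $H'$ be obtained from $H$ by contracting a spanning tree of $B_0$ in $\Sigma$ and
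deleting the other edges of $B_0$. Every edge-cut of $H'$ is an edge-cut of $H$, and so
by minimality the lift of $H'$ to some finite cover has a $3$-flow. In that cover the
lift of $B_0$ consists of disjoint copies of $B$, and the lift of $H'$ arises from the
lift of $H$ by contracting each copy. For each copy, the darts that have their tail in
it but do not belong to it correspond to the edges of $\delta(A)$, and their values
have sum zero. These values extend to the copy, by Theorem~\ref{thm:extend} applied to
$K$ if $k>0$, and by the dual of Theorem~\ref{thm:grotzsch} if $k=0$. We obtain a
$3$-flow in the lift of $H$, contrary to the choice of $H$. So (\ref{cl:star}) holds.
\medskip

Now Theorem~\ref{thm:five} with $\beta=0$ shows that $H$ is not a counterexample.~\qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
The hypothesis is inherited by lifts, and so we may assume that $\Sigma$ is orientable.
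By Theorem~\ref{thm:grotzsch} we may assume that it is not the sphere. The graph $G$
has finitely many closed walks of length one or three, and none is contractible. Since
$\pi_1(\Sigma)$ is residually finite~\cite{Hem}, some normal subgroup of finite index
avoids the conjugacy classes of all of them. Passing to the corresponding cover, we may
assume that $G$ has no loops and no triangles. By adding vertices and edges, and
subdividing every new edge three times, we may further assume that every face of $G$ is
an open disk.

Let $H$ be the dual of $G$. An edge-cut of $H$ corresponds to an edge-disjoint union of
cycles of $G$, and so cannot have size one or three. By Theorem~\ref{thm:flow} there is
a finite cover $\Sigma_1$ in which the lift of $H$ has a $3$-flow $\phi$. This lift is
the dual of the lift $G_1$ of $G$. For a dart $e$ of $G_1$, let $\psi(e)$ be the value
of $\phi$ on the dart that crosses $e$ from left to right. Then $\psi$ is nowhere zero
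and has sum zero around every face. Summing $\psi$ along closed walks therefore defines
a homomorphism $\pi_1(\Sigma_1)\to\Z_3$. In the finite cover determined by its kernel,
the lift of $\psi$ has sum zero along every closed walk. Hence it equals $\nabla c$ for
some $\Z_3$-valued function $c$ on the vertices, and $c$ is a $3$-coloring.~\qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:periodic}.}
The group $\Gamma$ is a finitely generated linear group over $\R$, and so by Selberg's
lemma~\cite{Sel} it has a torsion-free subgroup $\Gamma_0$ of finite index. Point
stabilizers in $\Gamma$ are finite, and hence $\Gamma_0$ acts freely on the plane. The
quotient is a surface, and $G$ is the lift to its universal cover of a finite graph
$G_0$ drawn in it. A contractible closed walk of length one or three in $G_0$ would
give a loop or a triangle in $G$. By Theorem~\ref{thm:main}, the graph $G/\Gamma_1$ is
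$3$-colorable for some subgroup $\Gamma_1$ of finite index in $\Gamma_0$. Its
$3$-coloring lifts to a $\Gamma_1$-invariant $3$-coloring of $G$.~\qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:unimodular}.}
Angel, Hutchcroft, Nachmias and Ray~\cite{AHNR} proved that every simply connected
unimodular random rooted map is the local limit of uniformly rooted finite maps $M_n$,
of unrestricted genus. Delete from $M_n$ the edges that lie in contractible closed
walks of length one or three, and apply Theorem~\ref{thm:main}. We obtain a lift $M_n'$
of $M_n$ to a finite cover, and an assignment $c_n$ of three colors to its vertices, in
which every monochromatic edge lies in a closed walk of length one or three.

We check that $M_n'$ also converges to $(M,\rho)$. Call a vertex of a map
{\em $(r,R)$-good} if every cycle in the ball of radius $r$ around it bounds a disk
made of faces contained in the ball of radius $R$. This property is determined by the
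ball of radius $R+1$. As $M$ is simply connected, for fixed $r$ the probability that
$\rho$ is $(r,R)$-good tends to one with $R$. If a vertex $v$ of $M_n$ is $(r,R)$-good,
then all closed walks in the ball of radius $r$ around $v$ are contractible, and so the
balls of radius $r-1$ around $v$ and around each of its lifts are isomorphic. A uniform
vertex of $M_n'$ projects to a uniform vertex of $M_n$, and the convergence follows.

Since there are only three colors, a subsequence of the uniformly rooted colored maps
$(M_n',c_n)$ converges locally to some $(M,\rho,c)$. A local limit of uniformly rooted
finite colored maps is unimodular~\cite{AldLyo}. Every monochromatic edge of the limit
lies in a closed walk of length one or three, and $M$ has no such walk. Thus $c$ is a
$3$-coloring.~\qed

\end{document}
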